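\documentclass[a4paper]{amsart}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{lsec}[theorem]{Line Segment Extension Conjecture}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\hdim}{dim_{\mathsf{H}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{A greedy proof of Keleti's line segment extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Hausdorff dimension, union of line segments, union of lines,
greedy algorithm.}

\subjclass[2020]{28A78}

\begin{abstract}
Keleti proved that prolonging line segments in $\Rn$ to full lines does not
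change the Hausdorff dimension of their union, provided that the union of the
segments has dimension less than $2$ or the union of the lines has dimension
at most $2$. We give a short proof that works directly from the definition of
Hausdorff dimension, for all $n$ at once. It needs no projection or slicing
theorem, no Frostman lemma, no $L^2$ estimate and no reduction to Borel sets.
\end{abstract}

\maketitle

\section{Introduction}

Take any collection of line segments in $\Rn$, $n\ge2$, and prolong each of
them to a line. Throughout the paper $A$ denotes the union of the segments and
$B$ the union of the lines. A construction of Nikodym \cite{Ni} shows that $B$
can have positive Lebesgue measure while $A$ is a null set. Keleti \cite{Ke}
conjectured that Hausdorff dimension, denoted by $\hdim$, cannot detect such a
difference.

\begin{lsec}
For every collection of line segments, $\hdim A=\hdim B$.
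\end{lsec}

The conjecture is closely tied to the Kakeya problem. Keleti observed that it
gives lower bounds for the dimension of Besicovitch sets, and Keleti and
M\'ath\'e \cite{KM} later deduced it from the Kakeya Conjecture. Hence it holds
in $\R^3$ by the work of Wang and Zahl \cite{WZ}. A recent manuscript of OpenAI
on local smoothing is reported to settle the Kakeya Conjecture in every
dimension (see \cite{Ku}). We use none of these deep results. Our subject is
the main theorem of \cite{Ke}, which is Theorem~1.3 there.

\begin{theorem}[Keleti]\label{t:main}
The equality $\hdim A=\hdim B$ holds
\begin{itemize}
\item[(i)] whenever $n=2$;
\item[(ii)] for any $n$, whenever $\hdim A<2$ or $\hdim B\le 2$.
\end{itemize}
\end{theorem}

The original proof first passes to a Borel family of lines. It then obtains (i)
from Marstrand's projection and slicing theorems \cite{Mar} and a Fubini-type
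inequality, and (ii) from (i) and the Marstrand--Mattila projection theorem
\cite{Ma75}. The later proofs give more general statements and also rest on
substantial tools. Falconer and Mattila \cite{FM} treat hyperplanes, and so
lines in the plane, by a strong form of the projection theorem. H\'era, Keleti
and M\'ath\'e \cite{HKM} treat affine subspaces of $\Rn$ by combining a
reduction to compact families, Frostman's lemma and an $L^2$ estimate for
tubes. Bushling and Fiedler \cite{BF} derive (i) from the point-to-set
principle and a theorem of Lutz and Stull \cite{LS} on Kolmogorov complexity.
One can also apply Kaufman's energy method \cite{Ka} directly to the family of
lines, but this again calls for a Borel reduction and for Frostman's lemma for
Borel sets.

The measure-theoretic proofs start from a large family of lines and must find a
well spread measure on it, which is where the heavier tools enter. We go in the
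opposite direction and turn a cover of $A$ into a cover of $B$. At each scale
we keep choosing lines as long as some line meets many covering cubes that the
earlier lines missed. Only few lines can be chosen. Every segment has to run
along the chosen lines for much of its length, so the chosen lines must cluster
around it. Since they are few, there are few clusters, and these give the cover
of $B$.

The closest earlier argument is that of \cite{HKM}. As far as we know, what is
new here is that the greedy choice can replace its measurability reduction, its
Frostman measure and its $L^2$ estimate all at once. The ingredients themselves
are old. Lemma~\ref{l:cover} is a simple form of the strong covers of Katz and
Tao \cite{KT}, which Orponen \cite{Or} used to prove projection theorems for
arbitrary sets. Lemma~\ref{l:two} is the transversality estimate behind the
arguments of Kaufman \cite{Ka} and C\'ordoba \cite{Co}. Choosing sets that have
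a large new part is familiar from the covering argument of C\'ordoba and
Fefferman \cite{CF}, and the weights $1/k^2$ are a standard device. Step~3
below is the classical argument that a potential of order $\sigma$ can be
infinite only on a set of dimension at most $\sigma$. Everything that we need
is proved here.

Section~\ref{proofs} contains the proof. In Section~\ref{remarks} we explain
why the method stops at dimension $2$ and how little it uses about segments.

\section{Proof of the result}\label{proofs}

\begin{notation}
We write $|\cdot|$ for the maximum norm and $\lambda$ for Lebesgue measure on
$\R$. Cubes are closed and axis-parallel. An affine function
$l\colon\R\to\R^{n-1}$ is identified with its graph, which is a line in $\Rn$.
The distance of two such lines is
$$
d(l,p)=\max_{0\le t\le 1}|l(t)-p(t)|.
$$
A \emph{strong cover} of $X\subset\Rn$ is a sequence $\cQ_1,\cQ_2,\ldots$,
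where $\cQ_k$ is a family of cubes of side $2^{-k}$, such that each point of
$X$ lies in $\cup\cQ_k$ for infinitely many $k$.
\end{notation}

The first lemma only restates the definition of Hausdorff dimension.

\begin{lemma}\label{l:cover}
\begin{itemize}
\item[(i)] If $\hdim X<u$ then $X$ has a strong cover with $\#\cQ_k\le 2^{ku}$.
\item[(ii)] If $X$ has a strong cover with $\#\cQ_k=O(k^22^{ks})$ then
$\hdim X\le s$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For each $m\ge1$ cover $X$ by cubes whose sides $r_j$ are powers of $1/2$
and satisfy $\sum_j r_j^u\le2^{-m}$. Take all these cubes together and sort
them by size.

(ii) Each tail $\bigcup_{k\ge m}\cQ_k$ covers $X$, and
$\sum_k\#\cQ_k\,2^{-kv}<\infty$ for all $v>s$.
\end{proof}

The second lemma contains all the geometry.

\begin{lemma}\label{l:two}
For $\varepsilon>0$ the set $\{t\in[0,1]:|l(t)-p(t)|\le\varepsilon\}$ has
measure at most $2\varepsilon/d(l,p)$.
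\end{lemma}

\begin{proof}
By convexity the set is an interval. If its length is $h>0$ then the slope of
$l-p$ has norm at most $2\varepsilon/h$, so
$d(l,p)\le\varepsilon+(1-h)2\varepsilon/h\le2\varepsilon/h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We show that
\begin{equation}\label{e:goal}
\hdim A<s<2\quad\Longrightarrow\quad\hdim B\le s.
\end{equation}
This gives $\hdim A=\hdim B$ when $\hdim A<2$. If $\hdim A\ge2$ and
$\hdim B\le2$ then the equality is immediate from $A\subset B$. Thus
\eqref{e:goal} implies (ii), and (i) is a special case of (ii).

To each segment assign a coordinate axis on which its projection is longest,
and a closed rational interval inside that projection. This splits the
collection into countably many parts, which can be treated separately. So,
after a similarity, we may assume that our lines form a nonempty family $\cL$
of functions $l(t)=at+b$ with $|a|\le1$, and that $(t,l(t))\in A$ for all
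$l\in\cL$ and $t\in[0,1]$.

Fix $u$ with $\hdim A<u<s$ and a strong cover of $A$ with $\#\cQ_k\le2^{ku}$.
Put $\sigma=s-1$. Since $A$ contains a segment, $0<\sigma<1$.

\medskip\noindent
\emph{Step 1: the greedy choice.}
For each $k$ choose lines from $\cL$ one after another, as long as there is a
line that meets at least $2^k/k^2$ cubes of $\cQ_k$ not met by any earlier
line. The process ends with a set $\cP_k$ of at most $k^22^{k(u-1)}$ lines.
Place a point mass $2^{-k\sigma}$ at each $p\in\cP_k$, and let $\mu$ be the sum
of these masses over all $k$. It is an atomic measure on $\cL$ of total mass
$$
M\le\sum_k k^22^{k(u-s)}<\infty.
$$

\medskip\noindent
\emph{Step 2: the potential of $\mu$ is infinite at every line.}
Fix $l\in\cL$ and let $J_k$ be the set of $t\in[0,1]$ for which $(t,l(t))$ lies
in a cube of $\cQ_k$. Because the process has ended, $l$ meets fewer than
$2^k/k^2$ cubes that are missed by all lines of $\cP_k$. These contribute at
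most $1/k^2$ to $\lambda(J_k)$. For any other $t\in J_k$ the point $(t,l(t))$
shares a cube with some $p\in\cP_k$. The slope of $p$ has norm at most $1$, so
$|l(t)-p(t)|\le2\cdot2^{-k}$. Hence Lemma~\ref{l:two} and the inequality
$\min(1,x)\le x^\sigma$ give
\begin{equation}\label{e:key}
\lambda(J_k)
\le\frac1{k^2}+\sum_{p\in\cP_k}\min\Big(1,\frac{4\cdot2^{-k}}{d(l,p)}\Big)
\le\frac1{k^2}+4\sum_{p\in\cP_k}\frac{2^{-k\sigma}}{d(l,p)^\sigma},
\end{equation}
where $1/0=\infty$. Each $t\in[0,1]$ belongs to infinitely many $J_k$, so
$\sum_k\lambda(J_k)=\infty$. Summing \eqref{e:key} over $k$ we get
\begin{equation}\label{e:pot}
\int\frac{d\mu(p)}{d(l,p)^\sigma}=\infty\qquad(\forall l\in\cL).
\end{equation}

\medskip\noindent
\emph{Step 3: the cover of $B$.}
Let $D_i(l)=\{p\in\cL:d(l,p)\le2^{-i}\}$, and call $l\in\cL$
\emph{$i$-heavy} if $\mu(D_i(l))\ge2^{-i\sigma}/i^2$. Splitting the integral in
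\eqref{e:pot} according to the dyadic size of $d(l,p)$, we see that it is at
most $2M+2\sum_{i\ge1}2^{i\sigma}\mu(D_i(l))$. Therefore every $l\in\cL$ is
$i$-heavy for infinitely many $i$.

Let $\cH_i$ be a maximal set of $i$-heavy lines with mutual distances greater
than $2^{1-i}$. The balls $D_i(h)$, $h\in\cH_i$, are disjoint, so
$\#\cH_i\le Mi^22^{i\sigma}$. By maximality every $i$-heavy line $l$ satisfies
$d(l,h)\le2^{1-i}$ for some $h\in\cH_i$. Fix $R\ge1$. As $l-h$ is affine, the
part of $l$ over $[-R,R]$ lies in the tube
$$
\{(t,y):|t|\le R,\ |y-h(t)|\le(2R+1)2^{1-i}\},
$$
which can be covered by $O_{n,R}(2^i)$ cubes of side $2^{-i}$. Doing this for
all $h\in\cH_i$ gives a strong cover of $B\cap([-R,R]\times\R^{n-1})$ with
$O(i^22^{is})$ cubes of side $2^{-i}$. By Lemma~\ref{l:cover} this set has
dimension at most $s$. Letting $R\to\infty$ we obtain \eqref{e:goal}.
\end{proof}

\section{Concluding remarks}\label{remarks}

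The assumption $s<2$ is needed for the inequality $\min(1,x)\le x^\sigma$ in
\eqref{e:key}. The following example shows that \eqref{e:pot} itself can fail
when $\sigma>1$, so the method does not reach the full conjecture.

\begin{example}
Let $\cL$ consist of all lines $y=at+b$ of the plane with $|a|\le1$, and take
their segments over $[0,1]$. If $1<\sigma<2$ then $\hdim A=2<1+\sigma$. Suppose
that a finite measure satisfied \eqref{e:pot}. The sets $\cH_i$ of Step~3 would
then show that the metric space $(\cL,d)$ has Hausdorff dimension at most
$\sigma$, whereas its dimension is $2$.
\end{example}

On the other hand, the segments served only to ensure that $\hdim A\ge1$ and
that $\sum_k\lambda(J_k)=\infty$. By the Borel--Cantelli lemma the second fact
holds as soon as $\{t\in[0,1]:(t,l(t))\in A\}$ is not a null set. In the first
reduction we can assign to each line a rational interval over which its
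intersection with $A$ is not null. So the same proof gives
$\hdim A\ge\min(2,\hdim B)$ for every set $A$ that meets each of the lines in a
set of positive outer length. This recovers the dimension statement of
\cite{FM} about extending subsets of lines in the plane, without measurability
assumptions. It is also a special case of \cite{HKM}.

\end{document}
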